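\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\se}{\subseteq}
\newcommand{\ru}{R_1^\ast}

\begin{document}

\title{A short proof of homology stability for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Mirzaii's stability theorem for the
hyperbolic unitary groups of a local ring whose residue field is infinite.
His range for field coefficients is obtained for integral coefficients
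as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_n=U^\ep_{2n}(R,\Lambda)$ be a hyperbolic unitary group over a
commutative local ring whose residue field is infinite. Mirzaii
\cite[Thms. 4.3, 4.5]{mir} proved that, for a field $k$, the map
\[
H_l(\inc): H_l(G_n,k)\to H_l(G_{n+1},k)
\]
is surjective when $n\ge l$ and injective when $n\ge l+1$. He deduced the
same for $k=\z$ with both bounds raised by one. This loss was later removed
over fields by Essert \cite{ess} and by Sprehn and Wahl \cite{s-w}, and for
$O_{n,n}(R)$ with $2\in R^\ast$ by Schlichting and Sood \cite{s-s}. For
symplectic groups Schlichting \cite{sch3} has doubled the range by a more
involved argument.

The main theorem of this note, Theorem \ref{main}, gives surjectivity for
$n\ge l$ and injectivity for $n\ge l+1$ for every abelian group $k$, with no
condition on $2$, on the involution or on $(\ep,\Lambda)$. It therefore
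contains both of Mirzaii's statements.

The closest earlier proof is that of \cite{s-s}, which is modelled on
Nesterenko and Suslin \cite{n-s}. As there, we use the complex of isotropic
frames and Schlichting's localization of homology \cite{sch1}. Both
\cite{mir} and \cite{s-s} reach stability by analyzing the spectral sequence
of such a complex. We replace that analysis by one observation: after
localization, the equivariant homology of the frames of length at most one
\emph{injects} into that of all frames. The first is the relative homology
of $(G_n,G_{n-1})$, and the second vanishes below degree $n$. The stability
argument thus needs no spectral sequence and no induction on $n$ or $l$.

The two inputs also have short direct proofs. In section 2 we prove
acyclicity, reaching general position with a linear family of transvections.
In section 3 we treat the stabilizers, using only their block triangular
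shape. Section 4 contains the injectivity statement and the theorem. Nothing
is assumed beyond linear algebra and standard facts on group homology
\cite{bro}. The origin of each ingredient is recorded in the remarks.

We fix the notation. The ring $R$ is commutative and local, with infinite
residue field $\kappa$ and an involution $r\mapsto\bar r$, possibly trivial.
Its fixed subring $R_1$ has infinite image in $\kappa$, because every
$r\in R$ is a root of $T^2-(r+\bar r)T+r\bar r\in R_1[T]$. The element
$\ep\in R$ satisfies $\ep\bar\ep=1$, and $\Lambda$ is an additive group with
\[
\{r-\ep\bar r: r\in R\}\se\Lambda\se\{r\in R: r=-\ep\bar r\},
\qquad \bar r\Lambda r\se\Lambda\quad(r\in R).
\]
Write $\dagger$ for the conjugate transpose. The group $G_n$ consists of the
automorphisms of $V_n=R^n\oplus R^n$ which preserve
\[
h\big((x,y),(x',y')\big)=x^\dagger y'+\ep\,y^\dagger x'
\quad\text{and}\quad q(x,y)=x^\dagger y \bmod \Lambda .
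\]
Let $e_1,\dots,e_n$ and $f_1,\dots,f_n$ be the standard bases of the two
summands. We identify $V_{n-p}$ with the span of the $e_i,f_i$ for $i>p$,
which defines $\inc:G_{n-p}\to G_n$. Homology is integral unless
coefficients are shown.

\section{Isotropic unimodular frames}

The aim of this section is Theorem \ref{acyclic}.

\begin{dfn}
A \emph{frame} in a free $R$-module is a sequence $(v_1,\dots,v_p)$,
$p\ge0$, whose reduction to $\kappa$ is linearly independent. A frame in
$V_n$ is \emph{isotropic} if $h(v_i,v_j)=0$ and $q(v_i)=0$ for all $i,j$. It
is \emph{transverse} if the $y$-components of the $v_i$ form a frame
in $R^n$.
\end{dfn}

Substitution in $h$ and $q$ shows that $G_n$ contains the following maps:
\begin{itemize}
\item the maps $(x,y)\mapsto(Ax,(A^\dagger)^{-1}y)$, which form a copy of
$\GL_n(R)$;
\item the swap $(x_i,y_i)\mapsto(y_i,\ep x_i)$ in one pair of coordinates;
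\item the transvections $T_B(x,y)=(x,y+Bx)$, where $B=-\ep B^\dagger$ and
the diagonal entries of $B$ lie in $\Lambda$. For instance, one may take
$B=X-\ep X^\dagger$ for any $n\times n$ matrix $X$.
\end{itemize}

\begin{lem}\label{witt}
An isotropic frame $(v_1,\dots,v_p)$ in $V_n$ has $p\le n$ and lies in the
$G_n$-orbit of $\si_p:=(e_1,\dots,e_p)$.
\end{lem}
\begin{proof}
Let $p\ge1$ and $v_1=(x,y)$. Some coordinate of $v_1$ is a unit, so using a
swap and $\GL_n(R)$ we may assume $x=e_1$. Then $q(v_1)=0$ says
$y_1\in\Lambda$. Hence there is a transvection $T_B$ such that $B$ has first
column $-y$, and it moves $v_1$ to $e_1$. Now $h(e_1,v_i)=0$ gives
$v_i=c_ie_1+w_i$ for $i\ge2$, where $(w_2,\dots,w_p)$ is an isotropic frame
in $V_{n-1}$. By induction $p\le n$ and we may assume $w_i=e_i$. An element
of $\GL_n(R)$ then removes the $c_i$.
\end{proof}

\begin{prp}\label{gp}
Given finitely many isotropic frames in $V_n$ of length less than $n$, some
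element of $G_n$ makes all of them transverse.
\end{prp}
\begin{proof}
We use $T_B$ with $B=X-\ep X^\dagger$. First consider one frame. Any matrix
$X$ over $\kappa$ lifts to $R$, so we may work over $\kappa$. Let $U$ be the
span of the frame, let $K=\{x:(x,0)\in U\}$, and let $Y$ be the space of
$y$-components of $U$. Then $\dim K+\dim Y<n$. Since $h$ vanishes on $U$, it
follows that $K$ is a proper subspace of $Y^\perp=\{x:x^\dagger Y=0\}$. So
there is a space $K'$ of even dimension $2r$ with $K\se K'\se Y^\perp$.

Extend a basis $b_1,\dots,b_{2r}$ of $K'$ to a basis $b_1,\dots,b_n$ of
$\kappa^n$, and let $K''$ be the span of the added vectors. Choose $X$ so
that $b_i^\dagger Xb_j$ is $1$ for $(i,j)=(1,2),(3,4),\dots,(2r-1,2r)$ and
is $0$ otherwise. The form $x^\dagger Bx'$ is then nondegenerate on $K'$,
and $BK''=0$. Suppose that $(x,y)\in U$ and $y+Bx=0$. For $i\le2r$ we have
$b_i^\dagger Bx=-b_i^\dagger y=0$, so $x\in K''$. Hence $y=-Bx=0$ and
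$x\in K\cap K''=0$. This says that $T_B$ makes the frame transverse.

For several frames, let $B_i=X_i-\ep X_i^\dagger$ work for the $i$-th one.
For $t_i\in R_1$ the matrix $B=\sum t_iB_i$ is again of the form
$X-\ep X^\dagger$. After applying $T_B$, the maximal minors of the
$y$-components of the $i$-th frame reduce to polynomials in the $t_j$ over
$\kappa$, and one of these is nonzero at the $i$-th unit vector. Take one
such polynomial for each $i$. Their product is nonzero, so it does not
vanish identically on the infinite image of $R_1$.
\end{proof}

Let $C_p(n)$ be the free abelian group on the isotropic frames of length $p$
in $V_n$. Thus $C_0(n)=\z$, and $C_p(n)=0$ for $p>n$. With
\[
\partial(v_1,\dots,v_p)=\sum_{i=1}^p(-1)^{i+1}
(v_1,\dots,\widehat{v_i},\dots,v_p)
\]
we get a complex $C(n)$ of $G_n$-modules. We write $(u,w)$ for concatenation
of frames, extended bilinearly.

\begin{thm}\label{acyclic}
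$H_j(C(n))=0$ for $j<n$.
\end{thm}
\begin{proof}
Let $\UU(W)$ be the analogous complex of all frames in a free module $W$ of
rank $d$. It has no homology in degrees $j<d$. Indeed, let $c$ be a
$j$-cycle. As $\kappa$ is infinite, there is a $v\in W$ whose reduction
avoids the spans of the finitely many frames in $c$, and then
$c=\partial(v,c)$.

Put $L=R^n\oplus0$. Let $D^r\se C(n)$ be the subcomplex spanned by the
isotropic frames $(u,w)$ in which $u$ is a frame in $L$ and $w$ is
transverse of length at most $r$. Put $D^{-1}=0$. Deleting an entry of $w$
lowers $r$, so
\[
(D^r/D^{r-1})_\ast=\bigoplus_w \UU(L\cap w^\perp)_{\ast-r}
\]
as complexes, where $w$ runs over the transverse isotropic frames of length
$r$. By transversality $L\cap w^\perp$ is the kernel of a surjection
$L\to R^r$, hence a free summand of rank $n-r$. So no $D^r/D^{r-1}$ has
homology below degree $n$, and neither does $D^n$. By Proposition \ref{gp},
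every cycle of $C(n)$ of degree less than $n$ has a $G_n$-translate in
$D^n$. It is therefore a boundary.
\end{proof}

\begin{rem}
Lemma \ref{witt} is a case of Witt's theorem. Proposition \ref{gp} and
Theorem \ref{acyclic} go back to Panin \cite{pan} and Mirzaii
\cite[2.2, 2.5]{mir}. Mirzaii obtains general position from the transitivity
of the elementary unitary group. The filtration $D^r$ is a condensed form of
the chain argument in \cite[Sec. 2]{s-s}.
\end{rem}

\section{The localized homology}

Let $S\se\z[\ru]$ be the multiplicative set of all elements of augmentation
$1$. The functor $S^{-1}$ is exact, and it does not change a module on which
$\ru$ acts trivially.

\begin{lem}\label{kill}
Let $M$ and $Z$ be additive subgroups of $R$-modules such that $aM=M$ and
$a^2Z=Z$ for all $a\in\ru$. Let $\ru$ act on $\Gamma=M\times Z$ by
$a(x,z)=(ax,a^2z)$. Then $S^{-1}H_l(\Gamma)=0$ for $l>0$.
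\end{lem}
\begin{proof}
Fix $m>2l$. Choose $u_1,\dots,u_m\in R_1$ so that $u_J=\sum_{j\in J}u_j$ is
a unit for every nonempty $J\se\{1,\dots,m\}$. This is possible because each
$u_j$ in turn has only finitely many residues to avoid. We claim that
\[
s=-\sum_{J\ne\emptyset}(-1)^{|J|}[u_J]\in S
\]
annihilates $H_l(\Gamma)$. Put $\ph_J(x,z)=(u_Jx,u_J^2z)$. Since
$\ph_\emptyset=0$, the claim is that the sum of $(-1)^{|J|}H_l(\ph_J)$ over
all $J$ is zero.

Let $I$ run over the subsets of $\{1,\dots,m\}$ with one or two elements.
Set $\psi_{\{i\}}=\ph_{\{i\}}$ and
$\psi_{\{i,j\}}=\ph_{\{i,j\}}-\ph_{\{i\}}-\ph_{\{j\}}$. Expanding $u_J^2$
gives $\ph_J=\sum_{I\se J}\psi_I$. So $\ph_J$ is the composite
\[
\Gamma\xrightarrow{(\psi_I)}\prod_I\Gamma\xrightarrow{\ \pi_J\ }
\prod_I\Gamma\xrightarrow{\rm sum}\Gamma,
\]
where $\pi_J$ sets the coordinates $I\not\se J$ to zero. Only $\pi_J$
depends on $J$.

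Take a classifying complex $B\Gamma$ with a single vertex. Then $\pi_J$ is
induced by the cellular self-map of $\prod_IB\Gamma$ which sends the
coordinates $I\not\se J$ to the vertex. An $l$-cell of this product has at
most $l$ factors other than the vertex. As $m>2l$, some index $j$ belongs to
none of the corresponding sets $I$, and then $\pi_J$ and $\pi_{J\cup\{j\}}$
agree on the cell for every $J$. So on each $l$-cell the terms of
$\sum_J(-1)^{|J|}(\pi_J)_\ast$ cancel in pairs.
\end{proof}

For a nonnegatively graded complex $K$ of $G$-modules, write
$H_l(G,K)=H_l((F\otimes K)_G)$, where $F$ is a free resolution of $\z$ over
$G$ \cite[Chap. VII, \S 5]{bro}. A module is regarded as a complex in degree
$0$. These groups are invariant under quasi-isomorphism and have long exact
sequences in $K$. For $g\in G$ the map $x\otimes v\mapsto gx\otimes gv$ is
the identity of $(F\otimes K)_G$, which gives the following familiar fact.
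\begin{itemize}
\item[($\ast$)] Conjugation by $g$ on $G$, together with multiplication by
$g$ on $K$, induces the identity of $H_l(G,K)$. In particular, if $g$
centralizes a subgroup $G'$ and $\ph:K'\to K$ is a map of $G'$-complexes,
then $\ph$ and $g\ph$ induce the same map $H_l(G',K')\to H_l(G,K)$.
\end{itemize}
When $\ru$ also acts on $K$, commuting with $G$, we put
\[
\HH_l(G,K)=S^{-1}H_l(G,K).
\]
On $C(n)$ we let $\ru$ act by
$a\cdot(v_1,\dots,v_p)=(a^{-1}v_1,\dots,a^{-1}v_p)$.

\begin{thm}\label{stab}
For $0\le p\le n$ and all $l$, the inclusion $G_{n-p}\to G_n$ and the map
$\z\to C_p(n)$, $1\mapsto\si_p$, induce an isomorphism
\[
j_{n,p}:H_l(G_{n-p})\to\HH_l(G_n,C_p(n)).
\]
\end{thm}
\begin{proof}
Write $V_n=E\oplus V_{n-p}\oplus E'$ with $E=\langle e_1,\dots,e_p\rangle$
and $E'=\langle f_1,\dots,f_p\rangle$. Let $P$ be the stabilizer of $\si_p$.
For $a\in\ru$ the block matrix $d_a=\mathrm{diag}(a,1,a^{-1})$ lies in
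$G_n$, normalizes $P$ and centralizes $G_{n-p}$. Let $a$ act on $P$ by
$g\mapsto d_agd_a^{-1}$. By Lemma \ref{witt} and Shapiro's lemma,
$1\mapsto\si_p$ induces an isomorphism $H_l(P)\to H_l(G_n,C_p(n))$. It is
$\ru$-linear by ($\ast$), since $a\cdot\si_p=d_a^{-1}\si_p$. It remains to
show that $H_l(G_{n-p})\to S^{-1}H_l(P)$ is an isomorphism.

An element $g\in P$ fixes $E$ pointwise and satisfies $h(e_i,gv)=h(e_i,v)$
for $i\le p$. So it preserves $E^\perp=E\oplus V_{n-p}$ and acts trivially
on $V_n/E^\perp$. The action on $E^\perp/E=V_{n-p}$ gives a retraction
$P\to G_{n-p}$, whose kernel $N$ consists of matrices of the shape
\[
\begin{pmatrix}1&\alpha&\gamma\\0&1&\beta\\0&0&1\end{pmatrix}.
\]
On these, $a$ acts by
$(\alpha,\beta,\gamma)\mapsto(a\alpha,a\beta,a^2\gamma)$. Let $M$ and $Z$ be
the image and the kernel of the homomorphism $(\alpha,\beta)$ on $N$. Then
$Z$ is central in $N$, and $\gamma$ identifies it with an additive group of
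matrices. Lemma \ref{kill} applies to $M\times Z$.

Let $i+j>0$. By the universal coefficient theorem, $H_i(M,H_j(Z))$ is an
extension of $\mathrm{Tor}(H_{i-1}(M),H_j(Z))$ by $H_i(M)\otimes H_j(Z)$. By
the K\"unneth theorem both are natural subquotients of $H_{i+j}(M\times Z)$.
Hence $S^{-1}H_i(M,H_j(Z))=0$. The Lyndon--Hochschild--Serre spectral
sequence of $Z\to N\to M$ now gives $S^{-1}H_j(N)=0$ for $j>0$. That of
$N\to P\to G_{n-p}$ localizes to
\[
H_i(G_{n-p},S^{-1}H_j(N))\Rightarrow S^{-1}H_{i+j}(P),
\]
which is concentrated in the row $j=0$. So the retraction induces an
isomorphism $S^{-1}H_l(P)\to H_l(G_{n-p})$, and the inclusion induces its
inverse.
\end{proof}

\begin{rem}
Sequences of units with invertible partial sums come from \cite{n-s}. The
element $s$, and the idea of inverting it, are due to Schlichting
\cite{sch1}. The cancellation in Lemma \ref{kill} is the classical reason
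why $H_l$ is a polynomial functor on abelian groups. For $O_{n,n}(R)$ with
$2\in R^\ast$, a version of Theorem \ref{stab} is in \cite[Sec. 3]{s-s}.
There the stabilizer is computed explicitly, and the vanishing for central
extensions is quoted from \cite[Prop. D.4]{sch2}.
\end{rem}

\section{Stability theorem}

For a complex $K$, let $K_{\le p}$ be its subcomplex in degrees at most $p$.

\begin{lem}\label{inj}
For $n\ge1$ and all $l$, the map
$\HH_l(G_n,C(n)_{\le1})\to\HH_l(G_n,C(n))$ is injective.
\end{lem}
\begin{proof}
Put $C=C(n)$ and $Q=C/C_{\le1}$. By the long exact sequence it suffices to
show that $\HH_\ast(G_n,C)\to\HH_\ast(G_n,Q)$ is surjective. If $n=1$ then
$Q=0$, so let $n\ge2$. The chain
\[
\zeta=(e_1,e_2)-(e_1,e_1+e_2)+(e_2,e_1+e_2)
\]
is a cycle. Let $C'$ be $C(n-2)$ shifted up by two degrees, so that
$C'_p=C_{p-2}(n-2)$. Then
\[
\theta:C'\to C,\qquad \theta(v)=(\zeta,v),
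\]
is a map of $G_{n-2}$-complexes.

The copy of $\GL_2(R)$ acting on $e_1,e_2,f_1,f_2$ centralizes $G_{n-2}$. We
use this twice. First, for $a\in\ru$ the maps $v\mapsto a\cdot\theta(v)$ and
$v\mapsto\theta(a\cdot v)$ differ by the scalar matrix $a^{-1}\in\GL_2(R)$.
So by ($\ast$) the maps which $\theta$ induces on equivariant homology are
$\ru$-linear and can be localized. This applies equally to $C'\to C$, to
$C'_{\le p}\to Q_{\le p}$ and to $C'_p\to Q_p$.

Second, for $2\le p\le n$ we have
$\theta(e_3,\dots,e_p)=\si_p-g_1\si_p+g_2\si_p$ with $g_1,g_2\in\GL_2(R)$.
So ($\ast$) gives
\[
\theta_\ast\circ j_{n-2,p-2}=j_{n,p}-j_{n,p}+j_{n,p}=j_{n,p}.
\]
By Theorem \ref{stab}, the map
$\theta_\ast:\HH_\ast(G_{n-2},C'_p)\to\HH_\ast(G_n,Q_p)$ is an isomorphism
for these $p$. For all other $p$ we have $C'_p=Q_p=0$. The five lemma,
applied to $C'_{\le p}\to Q_{\le p}$ for $p=2,\dots,n$ in turn, shows that
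the composite
\[
\HH_\ast(G_{n-2},C')\xrightarrow{\ \theta_\ast\ }\HH_\ast(G_n,C)
\longrightarrow\HH_\ast(G_n,Q)
\]
is an isomorphism. Hence its second arrow is surjective.
\end{proof}

\begin{thm}\label{main}
Let $k$ be an abelian group with trivial action and let $n,l\ge0$. The map
$H_l(\inc):H_l(G_n,k)\to H_l(G_{n+1},k)$ is surjective if $n\ge l$ and
bijective if $n\ge l+1$.
\end{thm}
\begin{proof}
Put $G=G_{n+1}$ and $C=C(n+1)$. By Theorem \ref{acyclic}, $C$ is
quasi-isomorphic to a module placed in degree $n+1$, so $\HH_l(G,C)=0$ for
$l\le n$. Lemma \ref{inj} then gives $\HH_l(G,C_{\le1})=0$ for $l\le n$. The
two-term complex $C_{\le1}=(C_1\to C_0)$ has the exact sequence
\[
\HH_{l+1}(G,C_{\le1})\to\HH_l(G,C_1)\xrightarrow{\ \partial_\ast\ }
\HH_l(G,C_0)\to\HH_l(G,C_{\le1}).
\]
Since $\partial\si_1=\si_0$, Theorem \ref{stab} identifies $\partial_\ast$
with $H_l(\inc):H_l(G_n)\to H_l(G_{n+1})$. This proves the theorem for
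$k=\z$. Equivalently, $H_l(G_{n+1},G_n;\z)=0$ for $l\le n$. By the universal
coefficient theorem $H_l(G_{n+1},G_n;k)=0$ for $l\le n$ and every $k$, which
is the assertion.
\end{proof}

\begin{rem}
The map $\theta$ is due to Nesterenko and Suslin
\cite[proof of Prop. 2.6]{n-s}, who use it to show by induction that their
spectral sequence for $\GL_n$ degenerates. Lemma \ref{inj} recasts their idea
so that no differential has to be examined. Mirzaii also uses this map, on
frames of lines \cite[Sec. 4]{mir}. There the stabilizers in the target have
two more factors $R^\ast$ than those in the source, so the map is not an
isomorphism term by term. Those factors account for the K\"unneth
decompositions in his stability argument, and with them for its restriction
to field coefficients.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bro} Brown, K. S. Cohomology of groups. Graduate Texts in
Mathematics, 87. Springer-Verlag, New York, 1982.

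\bibitem{ess} Essert, J. Homological stability for classical groups.
Israel J. Math. {\bf 198} (2013), 169--204.

\bibitem{mir} Mirzaii, B. Homology stability for unitary groups II.
$K$-Theory {\bf 36} (2005), 305--326. Numbering as in arXiv:math/0312408.

\bibitem{n-s} Nesterenko, Yu. P.; Suslin, A. A. Homology of the general
linear group over a local ring, and Milnor's $K$-theory.
Math. USSR-Izv. {\bf 34} (1990), 121--145.

\bibitem{pan} Panin, I. A. Homological stabilization for the orthogonal and
symplectic groups. J. Soviet Math. {\bf 52} (1990), 3165--3170.

\bibitem{sch1} Schlichting, M. Euler class groups and the homology of
elementary and special linear groups. Adv. Math. {\bf 320} (2017), 1--81.

\bibitem{sch2} Schlichting, M. Higher $K$-theory of forms I. From rings to
exact categories. J. Inst. Math. Jussieu {\bf 20} (2021), 1205--1273.

\bibitem{sch3} Schlichting, M. On the homology stability range for
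symplectic groups. arXiv:2205.08021.

\bibitem{s-s} Schlichting, M.; Sood, S. On the homological stability of
orthogonal and spin groups. arXiv:2206.00981.

\bibitem{s-w} Sprehn, D.; Wahl, N. Homological stability for classical
groups. Trans. Amer. Math. Soc. {\bf 373} (2020), 4807--4861.

\end{thebibliography}

\end{document}
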